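\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\E}{\mathbb{E}}

\title[Trilinear forms on $c_0$-sums and uniform algebras]{Extendibility of trilinear forms on $c_0$-sums and uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a Banach space $X$ is an $\mathcal L_\infty$-space if and only if every trilinear form on $c_0(X)$ extends to every superspace. We deduce that $C(K)$ is the only uniform algebra on a compact set $K$ that satisfies a trilinear Hahn-Banach theorem. In particular, Bourgain's extension theorem for bilinear forms on the disc algebra and on $H^\infty$ fails in degree three.
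\end{abstract}

\maketitle

\section{Introduction}

The Hahn-Banach theorem does not hold for multilinear forms, but it survives on some Banach spaces. A multilinear form on $X$ is called \emph{extendible} (see \cite{CaGaJa01,JaPaPGVi07,KiRy98}) if it has a continuous multilinear extension to each Banach space that contains $X$. Arens showed in 1951 how to extend multilinear mappings to biduals \cite{Ar51}. Since the bidual of an $\mathcal L_\infty$-space is injective, all multilinear forms on such a space are extendible. The natural question is whether other spaces behave in this way.

For bilinear forms they do. By Grothendieck's theorem \cite{Gr53}, a bilinear form is extendible exactly when it factors through Hilbert spaces by 2-summing operators, and this has been verified for all bilinear forms on several spaces that are far from being $\mathcal L_\infty$. Kislyakov \cite{Ki76} and Pisier \cite{Pi78} studied the subspaces $X$ of $C(K)$ with $C(K)/X$ reflexive; their results and \cite[Theorem~4.1]{Pi86} give the conclusion when $X$ has the approximation property. Pisier \cite{Pi83} constructed spaces on which all bilinear forms are even integral. Bourgain \cite{Bo84a,Bo84b} proved that every bilinear form on the disc algebra $A(\mathbb D)$ or on $H^\infty$ is extendible. Carando and Sevilla-Peris \cite{CaSe14} considered the general problem of describing the spaces with a bilinear or multilinear Hahn-Banach theorem. They showed that $c_0$ is the only one with an unconditional basis, and there the bilinear and multilinear answers coincide.

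For trilinear forms the main tool is missing, since Grothendieck's theorem has no trilinear version (see \cite{PGWoPaViJu08}). To our knowledge it was not known whether the trilinear forms on the disc algebra are all extendible. We show that they are not, and that the reason has nothing to do with analytic functions. Our main result is the following.

\begin{theorem}\label{main1}
A Banach space $X$ is an $\mathcal L_\infty$-space if and only if every trilinear form on $c_0(X)$ is extendible.
\end{theorem}

This solves the trilinear problem for all spaces isomorphic to their own $c_0$-sum, and the same proof covers $\ell_\infty$-sums (Corollary~\ref{stable}). The degree cannot be lowered, because $c_0(A(\mathbb D))$ is isomorphic to $A(\mathbb D)$ \cite{Wo79}. The theorem is a particular case of Theorem~\ref{relative}, which characterizes the locally complemented subspaces of an arbitrary Banach space. Relations between local complementation and the extension of bilinear mappings were studied in \cite{CaGaDePGSu12}. The usual way to obtain local complementation is to extend operators into an arbitrary dual space. Here the only range we need is $\mathcal L(\ell_2)$.

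Our second result needs no hypothesis on sums.

\begin{theorem}\label{main2}
The only uniform algebra on a compact Hausdorff space $K$ on which every trilinear form is extendible is $C(K)$.
\end{theorem}

This strengthens Kislyakov's theorem that proper uniform algebras are uncomplemented in $C(K)$ \cite{Ki89}. We also show that every proper uniform algebra has an operator into $\mathcal L(\ell_2)$ with no bounded extension to $C(K)$ (Theorem~\ref{algebras}), and that the examples of Kislyakov and Pisier of infinite codimension carry non-extendible trilinear forms (Theorem~\ref{reflexive}). We do not settle the trilinear problem for arbitrary Banach spaces. In particular, the spaces of \cite{Pi83} are not covered by our results.

\subsection{Preliminaries}

Scalars are real or complex, except that uniform algebras are complex. All operators and multilinear mappings between Banach spaces are continuous. We write $X\approx Y$ for isomorphic spaces, $B_X$ for the closed unit ball, $\ell_\infty^N(X)$ for $X^N$ with the maximum norm, and $\mathcal L^2(X)$ for the space of bilinear forms on $X$. The space of $D\times D$ matrices with the operator norm is $\mathcal M_D$, and the Hilbert-Schmidt norm is $\|\cdot\|_{HS}$. Finite-dimensional spaces count as $\mathcal L_\infty$-spaces. Our general references are \cite{DiJaTo95,Pi86}.

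\smallskip
For a closed subspace $E$ of a Banach space $F$ we consider three properties of the pair $E\subset F$:
\begin{enumerate}
\item[$(\mathrm E_1)$] every operator $E\to\mathcal L(\ell_2)$ extends to $F$;
\item[$(\mathrm E_2)$] every bilinear mapping $E\times E\to\ell_2$ extends to $F\times F$;
\item[$(\mathrm E_3)$] every trilinear form on $E$ extends to $F$.
\end{enumerate}
In each case the open mapping theorem provides a constant $C$ such that the norm of the extension can be taken at most $C$ times the original one. We say that the space $E$ has $(\mathrm E_i)$ if every pair $E\subset F$ has it.

\smallskip
A subspace $X$ of $Y$ is \emph{locally complemented} if the inclusion $X\to X^{**}$ extends to an operator $Y\to X^{**}$. The pair then has the three properties, because multilinear mappings with values in a dual space extend to the bidual. An $\mathcal L_\infty$-space is locally complemented in each superspace, and a locally complemented subspace of $\ell_\infty(I)$ is an $\mathcal L_\infty$-space \cite{Ka84,LiRo69}. If $E\subset C(K)$ and this one pair has $(\mathrm E_i)$, then $E$ has $(\mathrm E_i)$, since $C(K)^{**}$ is injective.

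We will use the following criterion. Let $q:Y\to Y/X$ be the quotient map, and suppose that there is $\lambda$ such that each finite-dimensional $Z\subset Y/X$ has a linear lifting $S_Z:Z\to Y$ of norm at most $\lambda$. Then $X$ is locally complemented in $Y$. Indeed, the required operator is the weak$^*$ limit of $y-S_Zqy$ along an ultrafilter that refines the order filter on the subspaces $Z$.

\subsection{Rosenthal spaces}

Let $\Xi$ be a finite set, $\nu$ a probability on $\Xi$ with full support, and $M>0$. We denote by $R(\nu,M)$ the space of scalar functions on $\Xi$ with the norm
\[
\|f\|=\max\big\{\|f\|_\infty,\ M\|f\|_{L_2(\nu)}\big\}.
\]
We call these \emph{Rosenthal spaces}, since they are the case $p=\infty$ of the spaces $X_p$ in \cite{Ro70}. A pair $E\subset F$ has \emph{property $(\mathrm R)$ with constant $C$} if each operator $U$ from $E$ into a Rosenthal space extends to $F$ with norm at most $C\|U\|$.

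The next two facts connect these spaces with trilinear forms. The first is a random matrix counterpart of the free Rosenthal inequality (see \cite{JuPaXu07}). The second is a form of the classical embedding of Fourier algebras into tensor algebras, which goes back to Varopoulos \cite{Va67}. We prove both in the form in which they are used.

\begin{proposition}\label{models}
\begin{enumerate}
\item[(a)] The identity of each Rosenthal space factors through some $\mathcal M_D$ by two operators whose norms have product at most $24$.
\item[(b)] For each $D$ there are $m\in\mathbb N$, a linear map $f\mapsto\hat f$ from $\ell_\infty^m$ to $\mathcal M_D$ with $\|\hat f\|_{HS}\le\|f\|$, and an operator $P:\mathcal L^2(\ell_\infty^m)\to\mathcal M_D$ with $\|P\|\le K_G$, such that
\[
P(B_T)=T\quad\text{for all }T\in\mathcal M_D,\qquad\text{where } B_T(f,g)=\tr(\hat g^{\,t}\,T\hat f).
\]
Here $K_G$ is Grothendieck's constant.
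\end{enumerate}
\end{proposition}

\begin{proof}
(a) It is enough to use rectangular matrices, which are 1-complemented in square ones. Put $t_\xi=M^2\nu(\xi)$. For large $D$ the integers $d_\xi=\lceil t_\xi D\rceil$ satisfy $d_\xi\le 2t_\xi D$. Take independent $D\times d_\xi$ matrices $G_\xi$ with independent standard real Gaussian entries, and let $Jf$ be the block row $[f(\xi)G_\xi]_{\xi\in\Xi}$. Its norm depends only on $|f|$. For $\|f\|=1$, Chevet's inequality (see \cite{DaSz01}) gives
\[
\E\|Jf\|\le 2\Big(\sqrt D\,\|f\|_\infty+\Big(\sum_\xi d_\xi|f(\xi)|^2\Big)^{1/2}\Big)\le5\sqrt D .
\]
As a function of the Gaussian entries, $\|Jf\|$ is 1-Lipschitz, so it exceeds $6\sqrt D$ with probability at most $e^{-D/2}$. We apply this to a finite $\frac12$-net in the unit sphere of $R(\nu,M)$, which does not depend on $D$. By the law of large numbers as well, for large $D$ there is a choice of matrices with $\|J\|\le12\sqrt D$ and $\|G_\xi\|_{HS}^2\ge Dd_\xi/4$ for all $\xi$.

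For a block row $T=[T_\xi]_{\xi\in\Xi}$ put $QT(\xi)=\tr(T_\xi G_\xi^t)/\|G_\xi\|_{HS}^2$. Then $QJ=\id$ and
\[
|QT(\xi)|^2\le \frac{4\|T_\xi\|_{HS}^2}{Dd_\xi}.
\]
We have $\|T_\xi\|_{HS}^2\le d_\xi\|T\|^2$ and $\sum_\xi\|T_\xi\|_{HS}^2\le D\|T\|^2$. Hence both $\|QT\|_\infty^2$ and $\sum_\xi t_\xi|QT(\xi)|^2$ are at most $4\|T\|^2/D$, so that $\|Q\|\le2/\sqrt D$.

(b) Let $\Gamma$ be the group of signed $D\times D$ permutation matrices, with the uniform probability, and identify $\ell_\infty^m$ with $\ell_\infty(\Gamma)$. Put $\hat f=\sqrt D\,\E_\gamma[f(\gamma)\gamma]$. The functions $\sqrt D\gamma_{jk}$ are orthonormal, so $\|\hat f\|_{HS}\le\|f\|$. For a vector $x\in\ell_2^D$ let $f_{x,l}(\gamma)=\sum_jx_j\gamma_{jl}$. Then
\[
\hat f_{x,l}=D^{-1/2}\,x\,e_l^{\,t},\qquad \sum_{l=1}^D|f_{x,l}(\gamma)|^2=\|x\|_2^2\quad(\gamma\in\Gamma).
\]
Define $P(B)$ by $y^tP(B)x=\sum_lB(f_{x,l},f_{y,l})$. The first identity gives $P(B_T)=T$. The second one and Grothendieck's inequality give $\|P\|\le K_G$.
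\end{proof}

\section{Extension of trilinear forms on $c_0$-sums}

We first reduce the three extension properties to property $(\mathrm R)$.

\begin{proposition}\label{reduction}
Suppose that $E$ contains the spaces $\ell_\infty^m$ uniformly. If a pair $E\subset F$ has one of the properties $(\mathrm E_1)$, $(\mathrm E_2)$, $(\mathrm E_3)$, then it has property $(\mathrm R)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{models}(a), we only have to extend operators $u:E\to\mathcal M_D$ with a constant independent of $D$. Under $(\mathrm E_1)$ this is clear, since $\mathcal M_D$ is 1-complemented in $\mathcal L(\ell_2)$.

In the other cases take $m$ and $P$ from Proposition~\ref{models}(b). Since $\ell_\infty^m$ is injective, there are $\iota:\ell_\infty^m\to E$ and $\pi:E\to\ell_\infty^m$ with $\pi\iota=\id$, $\|\pi\|\le1$ and $\|\iota\|\le c$, where $c$ depends only on $E$. Put
\[
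S(x,x')=u(x)\,\widehat{\pi x'},\qquad T(x,x',x'')=\tr\big((\widehat{\pi x''})^tS(x,x')\big).
\]
We regard $S$ as taking values in the Hilbert space $(\mathcal M_D,\|\cdot\|_{HS})$. Both $S$ and $T$ have norm at most $\|u\|$. If $\widetilde T$ extends $T$, let $B_y(f,g)=\widetilde T(y,\iota f,\iota g)$ for $y\in F$. If $\widetilde S$ extends $S$, let $B_y(f,g)=\tr(\hat g^{\,t}\widetilde S(y,\iota f))$. In both cases $B_x=B_{u(x)}$ for $x\in E$. So $y\mapsto P(B_y)$ extends $u$, and its norm is at most $\|u\|$ times a constant independent of $D$.
\end{proof}

The next lemma turns an arbitrary finite-dimensional lifting problem into one about orthonormal functions of modulus one. It is important that both conditions hold exactly, because we will multiply a large number of these functions.

\begin{lemma}\label{flat}
Let $q:Y\to W$ be an operator and $Z$ a finite-dimensional subspace of $W$. There are a finite set $\Omega$, a probability $\mu$ on $\Omega$ with full support, functions $\chi_1,\dots,\chi_n:\Omega\to\{-1,1\}$ that are orthonormal in $L_2(\mu)$, and vectors $z_1,\dots,z_n\in Z$, with the following properties.
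\begin{enumerate}
\item[(a)] $\|\sum_p\chi_p(\omega)z_p\|\le2$ for all $\omega\in\Omega$.
\item[(b)] If $y_p\in Y$ and $qy_p=z_p$ for all $p$, then there is a linear map $S:Z\to Y$ with $qS=\id_Z$ and $\|S\|\le\max_{\omega\in\Omega}\|\sum_p\chi_p(\omega)y_p\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $b_1,\dots,b_k$ of $Z$ over $\mathbb R$ such that every $z\in B_Z$ has the form $\sum_jt_jb_j$ with $t_j\in[-1,1]$. For an integer $m\ge2\sum_j\|b_j\|$, let $n=km$ and index by pairs $p=(j,l)$ with $j\le k$ and $l\le m$. Put $z_{(j,l)}=b_j/m$, let $\chi_p(\omega)=\omega_p$ on $\{-1,1\}^n$, and define
\[
\Omega=\Big\{\omega\in\{-1,1\}^n:\ \Big\|\sum_p\omega_pz_p\Big\|\le2\Big\}.
\]
Then (a) holds. By the law of large numbers, we can fix $m$ so large that the complement of $\Omega$ has uniform probability $\delta<18^{-2}$.

To find $\mu$, we must write $0$ as a convex combination of the vectors $(\omega_p\omega_{p'})_{p<p'}$, $\omega\in\Omega$, with all coefficients strictly positive. If this is impossible, $0$ is not in the relative interior of their convex hull. Separation then gives a nonzero real polynomial $Q(\omega)=\sum_{p<p'}c_{pp'}\omega_p\omega_{p'}$ that is nonnegative on $\Omega$. For the uniform probability on $\{-1,1\}^n$, Bonami's inequality \cite{Bo70} says that $\|Q\|_4\le3\|Q\|_2$. By H\"older's inequality, $\|Q\|_2\le9\|Q\|_1$. Since $Q$ has mean zero,
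\[
\|Q\|_1=2\,\E\max(-Q,0)\le2\sqrt\delta\,\|Q\|_2\le18\sqrt\delta\,\|Q\|_1<\|Q\|_1 ,
\]
a contradiction.

To prove (b), define $S_0(\sum_jt_jb_j)=\sum_{j,l}t_jy_{(j,l)}$. This map is real linear and $qS_0=\id_Z$. Fix $z=\sum_jt_jb_j\in B_Z$. For each $j$, round $m(1+t_j)/2$ at random to one of the nearest integers, preserving its mean. Put $\omega_{(j,l)}=1$ on a uniformly chosen set of indices $l$ of that cardinality, and $\omega_{(j,l)}=-1$ on the others. Then $\E\,\omega_{(j,l)}=t_j$, and $|m^{-1}\sum_l\omega_{(j,l)}-t_j|\le2/m$ always. Thus $\|\sum_p\omega_pz_p-z\|\le1$, so $\omega$ always lies in $\Omega$. As $S_0z=\E\sum_p\omega_py_p$, the map $S_0$ has the required bound. We take $S=S_0$ in the real case and $Sz=\frac12(S_0z-iS_0(iz))$ in the complex case.
\end{proof}

We come to the main step. It uses one copy of $X$ for each axis-parallel line of the grid $\{1,\dots,n\}^r$. The functions to be extended are orthogonal for different lines, whereas the obstruction to a linear lifting is indexed by the points of the grid. For large $r$ there are many more lines than points, as in a tensor product code, and the $L_2$ part of the Rosenthal norm makes the obstruction negligible.

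\begin{proposition}\label{amplification}
Let $X$ be a closed subspace of $Y$. If the pairs $\ell_\infty^N(X)\subset\ell_\infty^N(Y)$, $N\in\mathbb N$, have property $(\mathrm R)$ with a common constant $C$, then $X$ is locally complemented in $Y$.
\end{proposition}

\begin{proof}
Let $q:Y\to Y/X$ be the quotient map and $Z\subset Y/X$ a finite-dimensional subspace. We will lift $Z$ with norm at most $6C+4$. Take $\Omega$, $\mu$, $\chi_p$ and $z_p$ from Lemma~\ref{flat}. Choose $F_0:\Omega\to Y$ with $qF_0=\sum_p\chi_pz_p$ and $\|F_0(\omega)\|\le3$ for all $\omega$. Choose also any $y_p\in Y$ with $qy_p=z_p$, and put
\[
F_1=\sum_p\chi_py_p,\qquad F=F_0-F_1,\qquad B=\sum_p\|y_p\|.
\]
The function $F$ takes values in $X$. We claim that
\begin{equation}\label{claim}
\Big|\int\langle a,F\rangle\,d\mu\Big|\le6C
\end{equation}
whenever $a:\Omega\to X^*$ satisfies $\int\|a\|\,d\mu\le1$ and $\int\chi_pa\,d\mu=0$ for all $p$.

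Suppose that this has been proved. The dual of $L_\infty(\mu;X)$ is $L_1(\mu;X^*)$, since $\Omega$ is finite. By the Hahn-Banach theorem there are $x_p\in X$ with $\|F-\sum_p\chi_px_p\|\le6C+1$ on $\Omega$. Then
\[
\sum_p\chi_p(y_p+x_p)=F_0-\Big(F-\sum_p\chi_px_p\Big)
\]
is bounded by $6C+4$, and Lemma~\ref{flat}(b) gives the lifting.

To prove \eqref{claim}, fix such an $a\ne0$ and put $A=(\int\|a\|^2d\mu)^{1/2}$. Let $r\ge2$. We work on $\Xi=\Omega^r$ with the product probability $\nu$, and write its elements as $\xi=(\omega_1,\dots,\omega_r)$. A \emph{line} $L$ in $\{1,\dots,n\}^r$ is obtained by letting one coordinate $j(L)$ vary and fixing each other coordinate $l$ at a value $p_l$. There are $N=rn^{r-1}$ lines. For a line $L$ and a point $s\in\{1,\dots,n\}^r$ we set
\[
\chi_L(\xi)=\prod_{l\ne j(L)}\chi_{p_l}(\omega_l),\qquad
\chi_s(\xi)=\prod_{l=1}^r\chi_{s_l}(\omega_l).
\]
All these functions take the values $\pm1$, and the $n^r$ functions $\chi_s$ are orthonormal.

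Index the coordinates of $\ell_\infty^N(X)$ by the lines. Let $\mathcal G$ be the set of $\xi$ with $r^{-1}\sum_j\|a(\omega_j)\|\le2$; by the law of large numbers, $\nu(\mathcal G)\to1$ as $r\to\infty$. For $\mathbf x=(x_L)_L\in\ell_\infty^N(X)$ define
\[
(U\mathbf x)(\xi)=\mathbf 1_{\mathcal G}(\xi)\,\frac1N\sum_L\big\langle a(\omega_{j(L)}),x_L\big\rangle\,\chi_L(\xi).
\]
Each direction has $N/r$ lines, so $\|U\mathbf x\|_\infty\le2\|\mathbf x\|$.

The $N$ terms of the sum are pairwise orthogonal in $L_2(\nu)$. Indeed, two different lines with the same direction have different values of some $p_l$, and we integrate in $\omega_l$. If $j=j(L)\ne j(L')$, the term of $L'$ depends on $\omega_j$ only through a factor $\chi_p(\omega_j)$. We then integrate in $\omega_j$ and use $\int\chi_pa\,d\mu=0$. Multiplication by $\mathbf 1_{\mathcal G}$ does not increase the norm, so $\|U\mathbf x\|_{L_2(\nu)}\le AN^{-1/2}\|\mathbf x\|$.

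Thus $U$ has norm at most $2$ as an operator into $R(\nu,\sqrt N/A)$. By hypothesis it has an extension $\widetilde U$ to $\ell_\infty^N(Y)$ with
\begin{equation}\label{bounds}
\|\widetilde U\mathbf y\|_\infty\le2C\|\mathbf y\|,\qquad
\|\widetilde U\mathbf y\|_{L_2(\nu)}\le\frac{2CA}{\sqrt N}\|\mathbf y\|.
\end{equation}

For a function $H:\Omega\to Y$ put
\[
H^\sharp(\xi)=\big(H(\omega_{j(L)})\chi_L(\xi)\big)_L\in\ell_\infty^N(Y),\qquad
I(H)=\int\big(\widetilde U H^\sharp(\xi)\big)(\xi)\,d\nu(\xi).
\]
Then $I(F)=I(F_0)-I(F_1)$, and we consider the three terms in turn. Since $F$ takes values in $X$ and $\chi_L^2=1$,
\begin{equation}\label{value}
I(F)=\int_{\mathcal G}\frac1r\sum_{j=1}^r\langle a(\omega_j),F(\omega_j)\rangle\,d\nu
\ \longrightarrow\ \int\langle a,F\rangle\,d\mu\qquad(r\to\infty).
\end{equation}
The first estimate in \eqref{bounds} gives $|I(F_0)|\le6C$.

Finally, $F_1^\sharp=\sum_s\chi_s\mathbf y_s$, where the $L$-th coordinate of $\mathbf y_s$ is $y_{s_{j(L)}}$ if $s\in L$ and is $0$ otherwise. Each line contains exactly one point with each value of $s_{j(L)}$. Hence $\|\sum_s\varepsilon_s\mathbf y_s\|\le B$ for all signs $\varepsilon_s$. Averaging over independent signs,
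\[
I(F_1)=\sum_s\int\chi_s\,\widetilde U\mathbf y_s\,d\nu
=\E_\varepsilon\int\Big(\sum_s\varepsilon_s\chi_s\Big)\,\widetilde U\Big(\sum_s\varepsilon_s\mathbf y_s\Big)\,d\nu .
\]
The Cauchy-Schwarz inequality and the second estimate in \eqref{bounds} now give
\[
|I(F_1)|\le n^{r/2}\,\frac{2CA}{\sqrt N}\,B=2CAB\sqrt{\frac nr}.
\]
The numbers $A$, $B$ and $n$ do not depend on $r$. Letting $r\to\infty$ and using \eqref{value}, we obtain \eqref{claim}.
\end{proof}

We can now state the general form of Theorem~\ref{main1}.

\begin{theorem}\label{relative}
For a closed subspace $X$ of a Banach space $Y$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is locally complemented in $Y$.
\item[(ii)] Every trilinear form on $c_0(X)$ extends to $c_0(Y)$.
\item[(iii)] Every bilinear mapping $c_0(X)\times c_0(X)\to\ell_2$ extends to $c_0(Y)\times c_0(Y)$.
\item[(iv)] Every operator $c_0(X)\to\mathcal L(\ell_2)$ extends to $c_0(Y)$.
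\item[(v)] The pair $c_0(X)\subset c_0(Y)$ has property $(\mathrm R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X\ne\{0\}$. If (i) holds, we apply the operator $Y\to X^{**}$ in each coordinate. Since $c_0(X)^{**}=\ell_\infty(X^{**})$, this shows that $c_0(X)$ is locally complemented in $c_0(Y)$, and (ii)--(iv) follow. Each of these implies (v) by Proposition~\ref{reduction}. If (v) holds, composing with the coordinate projections shows that the pairs $\ell_\infty^N(X)\subset\ell_\infty^N(Y)$ have $(\mathrm R)$ with the same constant. Proposition~\ref{amplification} gives (i).
\end{proof}

Theorem~\ref{main1} follows: we take $Y=\ell_\infty(I)\supset X$ for one implication, and for the other we recall that $c_0(X)$ is an $\mathcal L_\infty$-space when $X$ is. The same argument applies to any space that contains enough copies of itself.

\begin{corollary}\label{stable}
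Suppose that $X$ contains the spaces $\ell_\infty^N(X)$ uniformly complemented, as happens when $X\approx c_0(X)$ or $X\approx\ell_\infty(X)$. If $X$ has one of the properties $(\mathrm E_1)$, $(\mathrm E_2)$, $(\mathrm E_3)$, then it is an $\mathcal L_\infty$-space.
\end{corollary}

\begin{proof}
Let $\{0\}\ne X\subset Y=\ell_\infty(I)$. By Proposition~\ref{reduction} this pair has $(\mathrm R)$. Take uniformly bounded operators $\alpha:\ell_\infty^N(X)\to X$ and $\beta:X\to\ell_\infty^N(X)$ with $\beta\alpha=\id$. Since $Y$ is injective, $\alpha$ extends to $\tilde\alpha:\ell_\infty^N(Y)\to Y$ with the same norm. Given an operator $U$ from $\ell_\infty^N(X)$ to a Rosenthal space, we extend $U\beta$ to $Y$ and compose with $\tilde\alpha$. This extends $U$ with a constant independent of $N$, and Proposition~\ref{amplification} applies.
\end{proof}

If all forms of some degree larger than three are extendible, then so are the trilinear ones, as we see by multiplying by a power of a linear functional. In the same way $(\mathrm E_3)$ implies that all bilinear forms are extendible. Combining this with \cite{CaSe14}, we obtain a vector-valued version of the main theorem of that paper. For a space $V$ with a normalized 1-unconditional basis, we write $V(X)$ for the corresponding sum of copies of $X$.

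\begin{corollary}
Let $V$ be infinite dimensional and $X\ne\{0\}$. Every trilinear form on $V(X)$ is extendible if and only if the basis of $V$ is equivalent to that of $c_0$ and $X$ is an $\mathcal L_\infty$-space.
\end{corollary}

\begin{proof}
Suppose that $V(X)$ has $(\mathrm E_3)$. Since $V$ is complemented in $V(X)$, every bilinear form on $V$ is extendible. By \cite[Theorem~2.2 and its proof]{CaSe14}, the basis of $V$ is equivalent to that of $c_0$. So $V(X)\approx c_0(X)$, and Theorem~\ref{main1} applies. The converse is clear.
\end{proof}

\section{Extension of trilinear forms on spaces of continuous functions}

A uniform algebra on $K$ is a closed subalgebra of $C(K)$ that contains the constants and separates points. We reduce Theorem~\ref{main2} to the case of the disc algebra. The idea of transferring properties from the disc algebra by means of an extremal function comes from the work of Kislyakov \cite{Ki89} and Garling \cite{Ga89} on proper uniform algebras. The next lemma is in that spirit and may well be known.

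\begin{lemma}\label{conjugate}
If $A\ne C(K)$ is a uniform algebra on $K$, then $\sup\{\dist(\bar f,A):f\in B_A\}=1$.
\end{lemma}

\begin{proof}
Suppose that the supremum is smaller than some $k<1$. By the Stone-Weierstrass theorem, there is a measure $\mu$ that annihilates $A$ and whose conjugate $\bar\mu$ does not. Let $\nu\ne0$ be a measure that gives a norm-preserving extension of $\bar\mu|_A$ to $C(K)$, and put $m=|\mu|+|\nu|$.

Let $\mathcal B$ be the closure of $B_A$ in $L_2(m)$. It is convex, weakly compact and closed under products, so $H=\bigcup_{t>0}t\mathcal B$ is an algebra. Both $\mu$ and $\nu-\bar\mu$ annihilate the closure of $H$ in $L_2(m)$. By weak compactness there is $F\in\mathcal B$ with $\int F\,d\nu=\|\nu\|$, and then $\nu$ is concentrated on $S=\{|F|=1\}$.

We approximate $F^j$ by elements of $B_A$, use our assumption and take a weak limit. This gives $h_j\in2\mathcal B$ with $|\bar F^j-h_j|\le k$ almost everywhere. Put $u_j=1-F^jh_j$. Then $|u_j|\le3$, and $|u_j|\le k$ on $S$. The function
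\[
g_{j,n}=F^{j-1}h_j\,(1+u_j+\dots+u_j^{\,n-1})
\]
belongs to $H$. On $S$ it equals $\bar F(1-u_j^{\,n})$, so $|g_{j,n}-\bar F|\le k^n$ there. Outside $S$ we have $|g_{j,n}|\le3^n|F|^{j-1}$. Letting first $j\to\infty$ and then $n\to\infty$, we see that $\bar F\mathbf 1_S$ lies in the closure of $H$. So does $F\mathbf 1_S=F^2\bar F\mathbf 1_S$. Therefore
\[
\|\nu\|=\int F\mathbf 1_S\,d\nu=\int F\mathbf 1_S\,d\bar\mu=\overline{\int\bar F\mathbf 1_S\,d\mu}=0,
\]
a contradiction.
\end{proof}

The following result contains Theorem~\ref{main2}.

\begin{theorem}\label{algebras}
Let $A$ be a uniform algebra on $K$. If the pair $A\subset C(K)$ has one of the properties $(\mathrm E_1)$, $(\mathrm E_2)$, $(\mathrm E_3)$, then $A=C(K)$.
\end{theorem}

\begin{proof}
Suppose that $A\ne C(K)$. Fix $n\in\mathbb N$ and put $\delta=n^{-2}$. By Lemma~\ref{conjugate} there are $f\in B_A$ and an annihilating measure $\mu$ of norm one with $\operatorname{Re}\int\bar f\,d\mu>1-\delta^2/2$. Write $d\mu=\theta\,dm$, where $m=|\mu|$ and $|\theta|=1$. Then $\int|f-\theta|^2dm\le\delta^2$, and so
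\begin{equation}\label{almost inner}
\int(1-|f|)\,dm\le\delta,\qquad\Big|\int fg\,dm\Big|\le\delta\|g\|\quad(g\in A).
\end{equation}

Let $\alpha_n:C(\mathbb T)\to C(K)$ send a function to the composition of its harmonic extension with $f$. This is a contraction that maps $A(\mathbb D)$ into $A$. Define $\beta_n:A\to A(\mathbb D)$ by
\[
\beta_ng(z)=\sum_{k=0}^{n}\Big(1-\frac kn\Big)z^k\int g\bar f^k\,dm .
\]
For $|z|=1$, the function $\Phi_z=1+2\operatorname{Re}\sum_{k=1}^n(1-k/n)z^k\bar f^k$ is nonnegative, since it is the harmonic extension of a Fej\'er kernel evaluated at $z\bar f$. By \eqref{almost inner},
\[
\int\Phi_z\,dm\le1+2n\delta,\qquad\Big|\beta_ng(z)-\int g\Phi_z\,dm\Big|\le n\delta\|g\|.
\]
Thus $\|\beta_n\|\le4$. It also follows from \eqref{almost inner} that $\int f^j\bar f^k\,dm$ differs by at most $(2j+1)\delta$ from $1$ if $k=j$, and from $0$ otherwise. Hence $\beta_n\alpha_n(z^j)\to z^j$ for each $j$, and $\beta_n\alpha_n$ converges pointwise to the identity of $A(\mathbb D)$.

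Assume that $A\subset C(K)$ has $(\mathrm E_3)$, and let $T$ be a trilinear form on $A(\mathbb D)$. The forms $T\circ(\beta_n,\beta_n,\beta_n)$ have uniformly bounded extensions $T_n$ to $C(K)$. Any pointwise cluster point of the forms $T_n\circ(\alpha_n,\alpha_n,\alpha_n)$ extends $T$ to $C(\mathbb T)$. Thus $A(\mathbb D)$ has $(\mathrm E_3)$. The same argument, with weak$^*$ cluster points, transfers $(\mathrm E_1)$ and $(\mathrm E_2)$.

By Wojtaszczyk's theorem \cite{Wo79}, $A(\mathbb D)\approx c_0(A(\mathbb D))$. So in each case Corollary~\ref{stable} makes the disc algebra an $\mathcal L_\infty$-space, which it is not \cite{Pe77}.
\end{proof}

In particular, Bourgain's theorem fails for trilinear forms and for bilinear mappings with values in $\ell_2$. By duality, the projective tensor product of three copies of $A(\mathbb D)$, or of $H^\infty$, does not embed isomorphically by the natural map into the corresponding product of copies of $C(\mathbb T)$ or $L_\infty(\mathbb T)$. With two copies it does \cite{Bo84b}.

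\bigskip
We end with the examples of Kislyakov and Pisier. Here the proof does not use copies of the space. The gap between two ranks that we needed in Proposition~\ref{amplification} is supplied instead by Gaussian chaos. A typical case is the space of continuous functions on $\mathbb T$ whose Fourier coefficients vanish on an infinite Sidon set.

\begin{theorem}\label{reflexive}
Let $X$ be a closed subspace of $C(K)$ such that $C(K)/X$ is reflexive and infinite dimensional. Then the pair $X\subset C(K)$ has none of the properties $(\mathrm E_1)$, $(\mathrm E_2)$, $(\mathrm E_3)$.
\end{theorem}

\begin{proof}
Take a sequence of disjointly supported functions of norm one in $C(K)$. By the Dunford-Pettis property their distances to $X$ tend to zero, so $X$ contains the $\ell_\infty^m$ uniformly. By Proposition~\ref{reduction}, it is enough to derive a contradiction from property $(\mathrm R)$, say with constant $C$.

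The annihilator $X^\perp$ is a reflexive subspace of an $L_1$-space. It therefore does not contain the $\ell_1^n$ uniformly \cite{Ro73}, and so it is $K$-convex \cite{Pi82}. This provides $\kappa$ such that, for every $d$ and every $\rho:\{-1,1\}^d\to X^\perp$,
\begin{equation}\label{K-convex}
\E_\varepsilon\|(\Rad\rho)_\varepsilon\|\le\kappa\max_\varepsilon\|\rho_\varepsilon\|,
\qquad\text{where }(\Rad\rho)_\varepsilon=\sum_{j=1}^d\varepsilon_j\,\E_{\varepsilon'}[\varepsilon'_j\rho_{\varepsilon'}].
\end{equation}

Fix $N>0$. Let $\zeta$ be a standard Gaussian variable, real or complex according to the scalar field. Put
\[
\Phi(t)=c\,\frac t{|t|}\,\mathbf 1_{\{|t|>N\}},\qquad b=\E\big[\Phi(\zeta)\bar\zeta\big],\qquad\Psi(t)=\Phi(t)-bt,
\]
where $c>0$ is chosen so that $\E|\Phi(\zeta)|=1$. Then $b\ge N$. The function $\Psi$ is odd and orthogonal to the first Gaussian chaos; in the complex case we use here the rotation invariance of $\zeta$. Its Hermite expansion thus starts in degree three. If $\zeta,\zeta'$ are jointly Gaussian with real correlation $\tau$, it follows that
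\begin{equation}\label{mehler}
\big|\E\,\Psi(\zeta)\overline{\Psi(\zeta')}\big|\le C_N|\tau|^3,\qquad C_N=\E|\Psi(\zeta)|^2 .
\end{equation}

Fix $d$, and take a subspace of $X^\perp$ of large dimension $D$. By Lewis's theorem \cite{Le78}, it has a basis $k_1\nu,\dots,k_D\nu$, where $\nu$ is a probability on $K$ and the functions $k_i$ satisfy
\[
\sum_i|k_i|^2=1,\qquad\int k_i\bar k_{i'}\,d\nu=\delta_{ii'}/D.
\]
With independent standard Gaussians $g_{ji}$, put $\gamma_j=\sum_ig_{ji}k_i$ for $j\le d$. For each $t\in K$ the vector $\gamma(t)=(\gamma_j(t))_j$ is standard Gaussian. The correlation of $\gamma(t)$ and $\gamma(t')$ is $\sum_ik_i(t)\overline{k_i(t')}$, whose norm in $L_2(\nu\otimes\nu)$ is $D^{-1/2}$. For Gaussian vectors, this correlation also bounds that of arbitrary functions of them \cite[Chapter~10]{Ja97}. So, for each function $h$ that is square integrable for the Gaussian measure, the variance of $\int h(\gamma)\,d\nu$ is at most $D^{-1/2}\|h\|_2^2$. Taking $D$ large, we can fix the $g_{ji}$ so that finitely many prescribed integrals of this kind are as close as we wish to their expectations.

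For $\varepsilon\in\{-1,1\}^d$ let
\[
\gamma_\varepsilon=d^{-1/2}\sum_j\varepsilon_j\gamma_j,\qquad
w_\varepsilon=\Phi(\gamma_\varepsilon)\nu,\qquad a_\varepsilon=\Psi(\gamma_\varepsilon)\nu .
\]
Then $w_\varepsilon-a_\varepsilon=b\gamma_\varepsilon\nu\in X^\perp$. The correlation of $\gamma_\varepsilon(t)$ and $\gamma_{\varepsilon'}(t)$ is $\tau=d^{-1}\sum_j\varepsilon_j\varepsilon_j'$, and $\E_{\varepsilon,\varepsilon'}\tau^6\le15d^{-3}$. By \eqref{mehler} and the previous paragraph, we can arrange that $\|w_\varepsilon\|\le2$ and $\|\gamma_\varepsilon\nu\|\ge1/2$ for all $\varepsilon$, and that
\[
\E_{\varepsilon,\varepsilon'}\Big|\int\Psi(\gamma_\varepsilon)\overline{\Psi(\gamma_{\varepsilon'})}\,d\nu\Big|^2\le16\,C_N^2d^{-3}.
\]
The left side is $\|VV^*\|_{HS}^2$, where $V$ maps $L_2(\nu)$ to $L_2(\{-1,1\}^d)$ by $Vf(\varepsilon)=\int f\,da_\varepsilon$. Hence $\|V\|\le\sigma:=2\sqrt{C_N}\,d^{-3/4}$.

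Consider the Rosenthal space given by the uniform probability on $\{-1,1\}^d$ and $M=1/\sigma$. The operator
\[
Ux(\varepsilon)=\int x\,dw_\varepsilon=\int x\,da_\varepsilon\qquad(x\in X)
\]
has norm at most $2$ into this space. Its extension to $C(K)$ is given by measures $\tilde a_\varepsilon$ with
\[
\|\tilde a_\varepsilon\|\le2C,\qquad
\Big(\E_\varepsilon\Big|\int f\,d\tilde a_\varepsilon\Big|^2\Big)^{1/2}\le2C\sigma\|f\|\quad(f\in C(K)).
\]
Put $\rho_\varepsilon=w_\varepsilon-\tilde a_\varepsilon$. Then $\rho_\varepsilon\in X^\perp$, $\|\rho_\varepsilon\|\le2+2C$, and
\[
(\Rad\rho)_\varepsilon=b\gamma_\varepsilon\nu+(\Rad(a-\tilde a))_\varepsilon .
\]
For a scalar function $\varphi$ on $\{-1,1\}^d$ we have $\|\Rad\varphi\|_\infty\le\sqrt d\,\|\varphi\|_2$. Testing against $f\in B_{C(K)}$, we find that the last term has norm at most $(1+2C)\sqrt d\,\sigma$. Now \eqref{K-convex} gives
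\[
\frac N2-2(1+2C)\sqrt{C_N}\,d^{-1/4}\le\kappa(2+2C).
\]
Letting first $d\to\infty$ and then $N\to\infty$, we reach a contradiction.
\end{proof}

It remains open whether some Banach space that is not $\mathcal L_\infty$ has only extendible trilinear forms. By Theorem~\ref{main1}, such a space would lose this property on passing to its $c_0$-sum.

\end{document}
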